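\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MPC}{\textsf{MPC}}
\newcommand{\AMPC}{\textsf{AMPC}}
\newcommand{\MSF}{\textsf{MSF}}
\newcommand{\PRAM}{\textsf{PRAM}}
\newcommand{\Jump}{\mathsf{Jump}}
\newcommand{\Short}{\mathsf{ShortCycle}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\showresult}[3]{\medskip\noindent\textbf{#1 (#2).} \emph{#3}\medskip}

\title{\bf Log-Star Rounds Minimum Spanning Forest and Connectivity\\ in Adaptive MPC with Optimal Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

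\begin{document}
\maketitle

\begin{abstract}
We study \emph{minimum spanning forest} (\MSF) and \emph{connectivity} in the model of \emph{Adaptive Massively Parallel Computation} (\AMPC), with $O(n^\delta)$ words per machine and with optimal global memory $O(m+n)$. In this regime, Latypov, {\L}\k{a}cki, Maus, and Uitto (SPAA 2023) solved connectivity in $O(\log^* n)$ rounds on forests, but needed $2^{O(\log^* n)}$ expected rounds on general graphs. For \MSF{} on sparse graphs, the best known bound is $O(\log\log n)$.

We show that both problems can be solved on general graphs in $O(\log^* n)$ rounds, with high probability and with optimal global memory. More generally, $O(k)$ rounds suffice when the global memory is $O(m+n\log^{(k)} n)$. We also show that $\log^* n$ is not the true complexity on forests: there, connectivity takes only $O(\alpha(n))$ rounds with optimal global memory, where $\alpha$ is the inverse Ackermann function. Our main tool adapts the compress-then-verify approach that Coy, Czumaj, Mishra, and Mukherjee developed for verifying minimum spanning trees.
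\end{abstract}

\section{Introduction}

Large graphs are commonly processed on clusters in which no single machine can hold more than a small part of the input. The \emph{Massively Parallel Computation} (\MPC) model \cite{KSV10,GSZ11} describes such systems. Many of them also offer a distributed hash table, through which a machine can follow pointers without waiting for a global synchronization. Behnezhad et al.\ \cite{BDE19} introduced the \emph{Adaptive} \MPC{} (\AMPC) model to capture this ability.

An \AMPC{} has $P$ machines, each with $S$ words of \emph{local memory}. Its \emph{global memory} is $P\cdot S$. In each round, every machine reads from a key--value table written in the previous round, computes locally, and writes to the table for the next round. The reads are \emph{adaptive}: a key may depend on the values read earlier in the same round. A machine may read and write $O(S)$ words per round, and several machines may read the same key. The global memory therefore limits both the data that is stored and the total number of reads in a round.

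Our input is a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges, and each edge weight $w(e)$ fits in $O(1)$ words. We work with $S=\Theta(n^\delta)$ for an arbitrary constant $\delta\in(0,1)$. Global memory $O(m+n)$ is \emph{optimal}, as it is needed to store the input. We consider two problems.

\begin{definition}[\textbf{Connectivity}]
Label the vertices of $G$ so that two vertices have the same label if and only if they lie in the same connected component.
\end{definition}

\begin{definition}[\textbf{Minimum Spanning Forest}]
Find a set of edges of minimum total weight that contains a spanning tree of every connected component of $G$.
\end{definition}

Both problems take $O(1)$ \AMPC{} rounds if the global memory is $O(m+n\log^2 n)$ \cite{BDE20}. The case of sparse graphs with optimal memory is much less understood. The first algorithms took $O(\log\log n)$ rounds \cite{BDE19}. Latypov et al.\ \cite{LLMU23} improved this for connectivity, to $O(\log^* n)$ rounds on forests and to $2^{O(\log^* n)}$ expected rounds on general graphs. This leaves three questions. Is the exponential gap between forests and general graphs necessary? Can \MSF{} be solved as quickly as connectivity? Is $\log^* n$ a barrier, even for forests?

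\subsection{Our Results}

We answer all three questions.\footnote{\emph{With high probability} means with probability at least $1-n^{-c}$, for any constant $c$ fixed in advance. We write $\log^{(k)}$ for the $k$-th iterate of $\log_2$.} Our first result closes the gap between general graphs and the previous bound for forests, and it applies to \MSF{} as well.

\showresult{Theorem~\ref{thm:msf}}{\MSF{} and Connectivity Algorithm}{Let $T\ge m+n$, and let $\beta$ be the least $k\ge1$ with $\log^{(k)}n\le T/n$. A minimum spanning forest and the connected components of $G$ can be computed with high probability in $O(\beta)$ rounds on an \AMPC{} with local memory $O(n^\delta)$ and global memory $O(T)$. In particular, $O(\log^* n)$ rounds suffice with optimal global memory.}

Our second result goes below $\log^* n$ on forests. Let $A_0(b)=2^b$, and let $A_r(b)$ be the result of applying $A_{r-1}$ to $b$ a total of $b+1$ times. Let $\alpha(n)$ be the least $r$ with $A_r(1)\ge n$. This is at most the usual inverse Ackermann function, which starts from $A_0(b)=b+1$.

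\showresult{Theorem~\ref{thm:forest}}{Forest Connectivity Algorithm}{Let $r\ge0$ and $b\ge1$ be integers with $A_r(b)\ge n$. The connected components of an $n$-vertex forest can be computed with high probability in $O(r+1)$ rounds on an \AMPC{} with local memory $O(n^\delta)$ and global memory $O(bn)$. In particular, $O(\alpha(n))$ rounds suffice with optimal global memory, and $O(1)$ rounds suffice with global memory $O(n\log^* n)$.}

We do not obtain a constant number of rounds with optimal memory, and we prove no lower bound. Whether constantly many rounds suffice remains open, even for forests.

\subsection{Technical Challenges and Contributions}

Our starting point is the \MPC{} algorithm of Coy, Czumaj, Mishra, and Mukherjee \cite{CCMM24} for verifying a minimum spanning tree. Verification is easy if every vertex can store its path to the root together with the prefix maxima of the weights, since all non-tree edges can then be tested by sorting. This takes too much memory. They therefore first compress the tree into clusters until the paths become affordable, and they keep labels that preserve the heaviest edge on each relevant path. We use this idea inside a loop. Compression pays for a verification step, and the outcome of the verification pays for exponentially more compression.

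The difficulty that this loop overcomes is the following. Truncated runs of Prim's algorithm \cite{BDE20} compress a graph with $h$ edges to $O(h/K)$ clusters, using $O(h\log K)$ reads. With $\log K$ words available \emph{per edge}, we would thus gain a factor of $K$ in one step. However, contraction frees memory only \emph{per vertex}, because the number of edges need not drop. The sampling lemma of Karger, Klein, and Tarjan \cite{KKT95} removes edges, but in its usual form it needs a complete solution for the sample. Each level then makes two recursive calls, and $\log^* n$ levels cost $2^{O(\log^* n)}$ rounds.

We do not solve the sample completely. We compress it once and record the result as a \emph{threshold labeling} (Section~\ref{sec:labelings}), which stores for each vertex its path in a hierarchy of clusters, with prefix maxima. Testing every edge of $G$ against this labeling either shows that the edge is not in the \MSF, shows that it can be postponed, or keeps it. Few edges are kept, and compressing them gives a labeling that is valid for all of $G$. A level therefore takes $O(1)$ rounds and makes no recursive call.

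A second difficulty is that the number of reads need not be concentrated, since one random choice can affect many searches. We handle this by letting a single machine test several hash functions on a sample before any search is run.

For forests, the problem reduces to labeling disjoint cycles. A long cycle can be shortened by any factor with only a linear number of reads, but we do not know which factor suits which cycle. We try several rapidly growing factors at once and recurse (Section~\ref{sec:forest}). Each level of recursion doubles the memory, and an initial compression pays for this.

\subsection{Related Work}

In the \MPC{} model without adaptivity, connectivity takes $O(\log D+\log\log n)$ rounds with optimal memory on graphs of diameter $D$ \cite{ASSWZ18,BDELM19,CC22}, and $O(\log D)$ rounds on forests \cite{BLMOU23}. The verification and sensitivity algorithms of \cite{CCMM24} take $O(\log D_T)$ rounds, where $D_T$ is the diameter of the given tree. Our algorithms depend on adaptive reads and do not improve these bounds.

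The work closest to ours is \cite{LLMU23}. Besides the bounds stated above, it shows that for every constant $k$, connectivity can be solved in constantly many rounds with expected global memory $O(m+n\log^{(k)}n)$. Theorem~\ref{thm:msf} extends this to \MSF{} and to non-constant $k$, with high probability. Theorem~\ref{thm:forest} improves it for forests.

Several ingredients come from earlier work. Running Prim's algorithm on a graph of degree three until a vertex of smaller random rank is met is due to \cite{BDE20}, and our count of rank records is the one used for least-element lists \cite{Cohen97}. Truncation thresholds that grow exponentially go back to Fredman and Tarjan \cite{FT87}. Filtering edges against a \emph{partial} spanning forest of a sample was used on the \PRAM{} by Cole, Klein, and Tarjan \cite{CKT96} and by Pettie and Ramachandran \cite{PR02}. Contracting cycles to sampled nodes appears in \cite{BDE19}, and the shape of our recursion for forests is familiar from range queries \cite{AS87}.

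\section{Preliminaries and Tools}

This section defines threshold labelings, proves the two properties that we need, and shows how to construct them. We assume that $n$ is larger than a suitable constant, and constants in the $O$-notation may depend on $\delta$.

We break ties by edge names and assume that weights are distinct and positive, so the \MSF{} is unique. For $t\in(0,\infty]$, let $G_{<t}$ be the spanning subgraph of $G$ with the edges of weight less than $t$. An edge $e$ is in the \MSF{} if and only if its endpoints are not connected in $G_{<w(e)}$. For a vertex set $U$, let $G/U$ be the graph obtained by identifying all vertices of $U$, with $G/\emptyset=G$. Intermediate graphs may have parallel edges, and each edge remembers the input edge it came from.

\begin{remark}\label{rem:sort}
An \AMPC{} can simulate an \MPC. Hence sorting, prefix sums, and finding for every item the nearest preceding marked item take $O(1)$ rounds and linear global memory \cite{GSZ11}.
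\end{remark}

\begin{remark}\label{rem:tasks}
Suppose that the global memory is $\Theta(T)$, and that we have a collection of tasks that read the current table. If each task reads and writes $O(S/\log n)$ words, and all of them together read and write $O(T)$ words, then they can be executed in $O(1)$ rounds with high probability.
\end{remark}
\begin{proof}
Fix any random choices made by the tasks, and send each task to an independent random machine. The expected load of a machine is $O(S)$. By a Chernoff bound, every load is $O(S)$ with high probability.
\end{proof}

\subsection{Threshold Labelings}\label{sec:labelings}

A threshold labeling describes the run of Kruskal's algorithm on each component up to the moment at which the component first contains one of a few special vertices.

\begin{definition}[Threshold Labeling]\label{def:label}
A \emph{threshold labeling} of $G$ with \emph{root set} $U\subseteq V$ is a function $\lambda:V\times(0,\infty]\to V$ such that, for every $t$ and every component $C$ of $G_{<t}$:
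\begin{enumerate}
\item[(a)] $\lambda(v,t)\in C$ for all $v\in C$;
\item[(b)] if $C\cap U\ne\emptyset$, then $\lambda(v,t)\in U$ for all $v\in C$;
\item[(c)] if $C\cap U=\emptyset$, then $\lambda(\cdot,t)$ is constant on $C$.
\end{enumerate}
For each $v$ we store a list $(t_0,v_0),(t_1,v_1),\dots$ with $0=t_0\le t_1\le\cdots$, such that $\lambda(v,t)=v_i$ for the last $i$ with $t_i<t$. The \emph{size} of $\lambda$ is the total length of these lists.
\end{definition}

Given a labeling, we can test an edge by evaluating it at the weight of that edge.

\begin{definition}[Types of Edges]\label{def:types}
Let $e=\{u,v\}$, and let $a=\lambda(u,w(e))$ and $b=\lambda(v,w(e))$. We call $e$ \emph{internal} if $a=b$, \emph{postponed} if $a\ne b$ and $a,b\in U$, and \emph{separating} otherwise. The \emph{reduced graph} of $G$ has vertex set $U$ and, for every postponed edge $e$, an edge $\{a,b\}$ of weight $w(e)$.
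\end{definition}

\begin{observation}\label{obs:query}
Given a labeling of size $s$, any $q$ values $\lambda(v,t)$ can be computed in $O(1)$ rounds with global memory $O(s+q)$. Indeed, it suffices to sort the queries together with the list entries, by vertex and then by threshold, and to let each query find the preceding entry.
\end{observation}

We first show that a labeling reduces both of our problems to the root set.

\begin{lemma}\label{lem:reduce}
Let $\lambda$ be a threshold labeling of $G$ with root set $U$, and let $G'$ be the reduced graph.
\begin{enumerate}
\item[(i)] For every $t$, two roots are connected in $G_{<t}$ if and only if they are connected in $G'_{<t}$.
\item[(ii)] The \MSF{} of $G$ consists of the separating edges and of the postponed edges whose copies are in the \MSF{} of $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \textbf{part~(i)}, property (a) shows that the endpoints of every edge of $G'_{<t}$ are connected in $G_{<t}$. For the converse, insert the edges of $G$ in order of weight and use induction. An edge $e=\{u,v\}$ connects a new pair of roots only if $u$ and $v$ lie in different components $C$ and $C'$ of $G_{<w(e)}$ that both contain roots. By (a) and (b), $e$ is then postponed, and its copy joins a root of $C$ to a root of $C'$. By induction, the roots within each of $C$ and $C'$ are already connected in $G'_{<w(e)}$.

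For \textbf{part~(ii)}, the endpoints of an internal edge $e$ are connected in $G_{<w(e)}$ by (a), so $e$ is not in the \MSF. By (b) and (c), any edge $e$ whose endpoints are connected in $G_{<w(e)}$ is internal or postponed. So every separating edge is in the \MSF. Finally, a postponed edge $e$ with copy $\{a,b\}$ is in the \MSF{} of $G$ if and only if $a$ and $b$ are not connected in $G_{<w(e)}$. By part~(i), this holds if and only if the copy is in the \MSF{} of $G'$.
\end{proof}

Next, we give a condition under which a labeling of a subgraph is valid for the whole graph.

\begin{lemma}\label{lem:transfer}
Let $H$ be a spanning subgraph of $G$ and let $U_0\subseteq V$. Suppose that the endpoints of every edge $e$ of $G$ outside $H$ are connected in $G_{<w(e)}/U_0$. Then every threshold labeling of $H$ with a root set $U\supseteq U_0$ is also a threshold labeling of $G$ with root set $U$.
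\end{lemma}
\begin{proof}
Insert the edges in order of weight. An edge outside $H$ never joins two components of the quotient by $U_0$. Hence $G_{<t}/U_0$ and $H_{<t}/U_0$ have the same components for every $t$.

Property (a) passes from $H$ to $G$ because $H$ is a subgraph. Let $C$ be a component of $G_{<t}$. If $C\cap U_0=\emptyset$, then $C$ is a component of $G_{<t}/U_0$, hence of $H_{<t}/U_0$, and hence of $H_{<t}$. So (b) and (c) hold for $C$. Otherwise, every $v\in C$ is connected to a vertex of $U_0$ in $H_{<t}$. Then $\lambda(v,t)\in U$, as required by (b).
\end{proof}

\subsection{Constructing a Labeling by Clustering}

The goal of this subsection is the following lemma. Throughout, $\kappa$ denotes the largest power of two that is at most $n^{\delta/8}$.

\begin{lemma}\label{lem:build}
Let $H$ be a graph with $N\le n$ vertices and $h\le n^2$ edges, let $U_0$ be a set of its vertices, and let $K$ be a power of two with $4\le K\le\kappa$. With high probability, in $O(1)$ rounds and with global memory $O(n+h\log K)$, we can compute a threshold labeling of $H$ of size $O(N+h\log K)$ whose root set $U\supseteq U_0$ satisfies $|U\setminus U_0|\le 36h/K$.
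\end{lemma}

We first lower the degrees. Replace each vertex $v$ by a path with one \emph{node} for each edge incident to $v$, and say that $v$ \emph{owns} these nodes. Attach each edge of $H$ to its two nodes, and give the path edges distinct negative weights. The resulting graph $H^*$ has $2h$ nodes and maximum degree three, and it can be built by sorting. For $t>0$, the components of $H^*_{<t}$ correspond to those of $H_{<t}$, apart from the isolated vertices of $H$.

The \emph{search} from a node $x$ is Prim's algorithm. It lists $x$ and then repeatedly follows the lightest edge that leaves the listed set. Listing a node takes $O(1)$ reads.

\begin{observation}\label{obs:prim}
Let $C$ be the component of $x$ in $H^*_{<t}$. The search from $x$ first lists all of $C$, using edges of weight less than $t$. The next edge it follows, if any, has weight at least $t$.
\end{observation}

Algorithm~\ref{alg:build} uses a \emph{rank} function $\rho$ from the nodes to $\{1,\dots,K^2\}$, which we choose later.

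\begin{algorithm}[ht]
\caption{$\mathsf{BuildLabeling}(H,U_0,K)$}\label{alg:build}
\begin{algorithmic}[1]
\State \emph{First pass.} Each node $x$ searches until it lists another node of rank at most $\rho(x)$, has listed $K$ nodes, or has listed its whole component. Call $x$ \emph{stuck} if it listed another node of rank equal to $\rho(x)$, or listed $K$ nodes without finding a smaller rank.
\State Let $Z$ consist of the stuck nodes and the nodes owned by $U_0$. Let $U$ be $U_0$ together with the owners of the stuck nodes.
\State \emph{Second pass.} Each node $x\notin Z$ searches until it lists a node that is in $Z$ or has rank less than $\rho(x)$. If there is such a node, it becomes the \emph{parent} $\pi(x)$, and $\omega(x)$ is the largest weight of an edge followed by this search.
\State Each non-isolated vertex $v$ picks one of its nodes $x_v$ and collects the path $x_v,\pi(x_v),\pi(\pi(x_v)),\dots$, together with the prefix maxima of $\omega$ along it.
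\State Define $\lambda(v,t)$ as the owner of the node reached from $x_v$ by following parents for as long as $\omega<t$. For an isolated vertex $v$, let $\lambda(v,t)=v$.
\end{algorithmic}
\end{algorithm}

A node $x\notin Z$ is not stuck, so its first search ended at a smaller rank or listed its whole component, and met no other node of equal rank. Its second search is therefore a prefix of its first. Nodes of $Z$ have no parent, and every parent outside $Z$ has a smaller rank than its child. Thus the parents define a forest of depth at most $K^2$. The paths collected in line~4 give the lists of Definition~\ref{def:label}, once negative thresholds are replaced by $0$.

\begin{lemma}\label{lem:valid}
For every rank function $\rho$, Algorithm~\ref{alg:build} computes a threshold labeling of $H$ with root set $U$.
\end{lemma}
\begin{proof}
Isolated vertices satisfy Definition~\ref{def:label} trivially. Fix $t>0$, a component $C$ of $H^*_{<t}$, and a node $x\in C$. Let $z$ be the node reached from $x$ by following parents for as long as $\omega<t$. If $\omega(y)<t$, then $y$ and $\pi(y)$ are connected in $H^*_{<t}$. Hence $z\in C$, which gives (a).

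Suppose that $z\notin Z$. Then $z$ has no parent, or $\omega(z)\ge t$. In both cases, Observation~\ref{obs:prim} shows that the second search from $z$ listed all of $C$ without meeting a node of $Z$ or a smaller rank. It met no equal rank either. So $C\cap Z=\emptyset$, and $z$ is the unique node of minimum rank in $C$.

It follows that if $C$ meets $Z$, then $z\in Z$ and the owner of $z$ is in $U$. If $C$ does not meet $Z$, then $z$ does not depend on $x$. Since $C$ meets $Z$ exactly when the corresponding component of $H_{<t}$ meets $U$, this proves (b) and (c).
\end{proof}

We measure the cost of a rank function using the first pass only. If the first search from $x$ ends at a node of smaller rank, call that node the \emph{successor} of $x$. Let $X_1(x)$ be the number of nodes listed by this search, and let $X_2(x)$ be the number of times we can move to a successor, starting from $x$. Let $X_3(x)\in\{0,1\}$ indicate whether $x$ is stuck. Put
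\[
c(x)=\frac{X_1(x)+X_2(x)}{\ln K}+K\cdot X_3(x).
\]
We have $X_1(x)\le K$ and $X_2(x)<K^2$, so $c(x)\le2K^2$. We can evaluate $c(x)$ by running at most $K^2$ searches one after another. This takes $O(K^3)$ reads and inspects at most $K^3$ ranks.

\begin{lemma}\label{lem:cost}
If the ranks are uniform and $K^3$-wise independent, then $\E[c(x)]\le8$ for every node $x$.
\end{lemma}
\begin{proof}
The evaluation of $c(x)$ inspects at most $K^3$ ranks, so we may assume full independence. The order in which a search lists nodes does not depend on the ranks.

The event $X_1(x)>j$ requires $x$ to have strictly the smallest rank among the first $j$ nodes listed, which has probability at most $1/j$. Hence $\E[X_1(x)]\le2+\ln K$.

For $X_2$, run the searches from $x$ and its successors in order, and reveal the rank of each node when it is first listed. When a search starts from a node $y$, every other rank revealed so far exceeds $\rho(y)$. The successor of $y$ is therefore a new node, and its rank is smaller than all earlier ones. So $X_2(x)$ is at most the number of strict prefix minima in an infinite sequence of independent uniform ranks. The value $i$ is such a minimum with probability $1/i$. Hence $\E[X_2(x)]\le\sum_{i=1}^{K^2}1/i\le1+2\ln K$.

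Finally, $x$ has strictly the smallest rank among $K$ nodes with probability at most $1/K$. It ties with one of the next $K-1$ nodes with probability at most $K/K^2$. Hence $\E[X_3(x)]\le2/K$. Since $K\ge4$, the three bounds give $\E[c(x)]\le 3+3/\ln K+2\le8$.
\end{proof}

We can now prove the main claim of this subsection.

\begin{proof}[Proof of Lemma~\ref{lem:build}]
We may assume that $h\ge1$. Number the nodes $1,\dots,2h$. Choose a random polynomial of degree less than $K^3$ over a field with $2^{\Theta(\log n)}$ elements, and let $\rho(x)$ be given by $2\log_2K$ fixed bits of its value at $x$. These ranks are uniform and $K^3$-wise independent, and $\rho$ is described by $O(K^3)$ words.

Let $\bar c$ be the average of $c(x)$ over all nodes. By Lemma~\ref{lem:cost} and Markov's inequality, $\bar c\le16$ with probability at least $1/2$. One machine draws $\Theta(\log n)$ independent rank functions. For each of them, it estimates $\bar c$ from $\Theta(K^4\log n)$ random nodes. As $0\le c(x)\le2K^2$, Hoeffding's inequality shows that all estimates have additive error at most $1$ with high probability. The machine reads $O(K^7\log^2n)=O(n^\delta)$ words, so this takes one round. It publishes the function with the smallest estimate. With high probability this function has $\bar c\le18$, and therefore
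\[
\sum_x\bigl(X_1(x)+X_2(x)\bigr)\le36h\ln K
\qquad\text{and}\qquad
\sum_xX_3(x)\le\frac{36h}{K}.
\]
The second inequality bounds $|U\setminus U_0|$.

Every machine now reads the description of $\rho$, and we run Algorithm~\ref{alg:build}. Each of the two searches from $x$ takes $O(X_1(x))$ reads. A parent outside $Z$ is also the successor of its child, so the path from $x_v$ has at most $X_2(x_v)+1$ edges. Thus the searches and paths use $O(h\log K)$ words in total and $O(K^2)$ words each, and Remark~\ref{rem:tasks} applies. The same count bounds the size of $\lambda$. Correctness is Lemma~\ref{lem:valid}.
\end{proof}

\section{Minimum Spanning Forest and Connectivity}

In this section we prove our first result.

\begin{theorem}[\textbf{\MSF{} and Connectivity Algorithm}]\label{thm:msf}
Let $\delta\in(0,1)$ be a constant, and let $G$ be an edge-weighted graph with $n$ vertices and $m$ edges. Let $T\ge m+n$, and let $\beta$ be the least $k\ge1$ with $\log^{(k)}n\le T/n$. A minimum spanning forest and the connected components of $G$ can be computed with high probability in $O(\beta)$ rounds on an \AMPC{} with local memory $O(n^\delta)$ and global memory $O(T)$.
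\end{theorem}

We may assume that $T\le n^2$. We then multiply $T$ by the constant $\sigma_0=144^2$, which does not increase $\beta$. The algorithm repeatedly replaces the current graph by a reduced graph, so it never has more than $n$ vertices or $m$ edges. We say that the current graph has \emph{surplus} $\sigma$ if it has at most $T/\sigma$ vertices. The input has surplus $T/n\ge\sigma_0$.

\subsection{Increasing the Surplus Exponentially}

We would like to apply Lemma~\ref{lem:build} with $K$ exponential in the surplus. We cannot apply it to the current graph itself, which may still have $\Omega(T)$ edges. Algorithm~\ref{alg:phase} applies it to two sparse subgraphs instead, and uses the first labeling to select the second subgraph.

\begin{algorithm}[ht]
\caption{$\mathsf{Compress}(G,\sigma)$: labels a graph $G$ of surplus $\sigma$}\label{alg:phase}
\begin{algorithmic}[1]
\State $p\gets1/\sqrt\sigma$ and $K\gets\min\{2^{\lfloor\sqrt\sigma\rfloor},\kappa\}$.
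\State Let $R$ be the spanning subgraph that contains each edge of $G$ independently with probability $p$.
\State $(\lambda_1,U_1)\gets\mathsf{BuildLabeling}(R,\emptyset,K)$.
\State Test every edge of $G$ against $(\lambda_1,U_1)$ as in Definition~\ref{def:types}. Let $L$ be the spanning subgraph of separating edges.
\State \Return $(\lambda,U)\gets\mathsf{BuildLabeling}(L,U_1,K)$.
\end{algorithmic}
\end{algorithm}

Note that $\lambda_1$ is a labeling of $R$, and in general it is not a labeling of $G$. We first show that the second labeling is.

\begin{lemma}\label{lem:phase-correct}
The output of Algorithm~\ref{alg:phase} is a threshold labeling of $G$.
\end{lemma}
\begin{proof}
Let $e=\{u,v\}$ be an edge outside $L$. The vertices $\lambda_1(u,w(e))$ and $\lambda_1(v,w(e))$ are equal, or they both lie in $U_1$. By (a), they are connected in $R_{<w(e)}$ to $u$ and to $v$, respectively. So $u$ and $v$ are connected in $G_{<w(e)}/U_1$. The claim follows from Lemma~\ref{lem:transfer} with $H=L$ and $U_0=U_1$.
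\end{proof}

Next, we show that the filter is as effective as a complete \MSF{} of the sample would be.

\begin{lemma}\label{lem:sparse}
Let $\sigma_0\le\sigma<\kappa$. With high probability, $R$ and $L$ each have at most $2T/\sqrt\sigma$ edges.
\end{lemma}
\begin{proof}
The bound for $R$ is a Chernoff bound, since $G$ has at most $T$ edges and $T/\sqrt\sigma\ge n/\kappa$.

Call an edge $e$ of $G$ \emph{light} if its endpoints are not connected in $R_{<w(e)}$. By (b) and (c), an edge that is not light is internal or postponed with respect to $\lambda_1$. Thus every edge of $L$ is light, whichever labeling and root set were computed for $R$.

We count light edges as in \cite{KKT95}. Go through the edges in order of weight, and toss the coin of each edge when it is reached. Whether an edge is light is determined before its coin is tossed. Each sampled light edge merges two components, so fewer than $T/\sigma$ light edges are sampled. If there were more than $2T/(\sigma p)=2T/\sqrt\sigma$ light edges, then that many independent tosses would have produced at most half their expected number of successes. This has probability $\exp(-\Omega(T/\sigma))\le\exp(-\Omega(n/\kappa))$.
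\end{proof}

\begin{lemma}\label{lem:phase}
Let $G$ have surplus $\sigma$, where $\sigma_0\le\sigma<\kappa$. With high probability, Algorithm~\ref{alg:phase} takes $O(1)$ rounds and global memory $O(T)$, and the reduced graph of its output has surplus $\min\{2^{\lfloor\sqrt\sigma\rfloor},\kappa\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sparse}, both calls to $\mathsf{BuildLabeling}$ receive $h\le2T/\sqrt\sigma$ edges. As $\log_2K\le\sqrt\sigma$, Lemma~\ref{lem:build} shows that they use global memory $O(T)$ and return labelings of size $O(T)$. Line~4 and the construction of the reduced graph take $O(1)$ rounds by Observation~\ref{obs:query}. The two calls create
\[
|U|\le2\cdot\frac{36}{K}\cdot\frac{2T}{\sqrt\sigma}\le\frac TK
\]
roots in total, because $\sqrt\sigma\ge144$.
\end{proof}

\subsection{The Rest of the Algorithm}

Once the surplus is polynomial, we could finish with the algorithm of \cite{BDE19}. For completeness, we show that our tools suffice here too.

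\begin{lemma}\label{lem:dense}
Let $G$ have $N\le T/\kappa$ vertices. With high probability, in $O(1)$ rounds and with global memory $O(T)$, we can compute a threshold labeling of $G$ of size $O(T)$ with $O((N/\sqrt\kappa+1)\log n)$ roots.
\end{lemma}
\begin{proof}
Let $\Delta=\lfloor\sqrt\kappa\rfloor$. Among parallel edges we consider only the lightest. Each vertex selects its $\Delta$ lightest remaining edges, or all of them if it has fewer. Let $H$ consist of the selected edges, so it has $h\le N\Delta\le T/\Delta$ edges.

Put each vertex in $U_0$ independently with probability $\Theta(\log n/\Delta)$. With high probability, $|U_0|=O((N/\Delta+1)\log n)$, and every vertex that selected $\Delta$ edges has selected an edge to $U_0$. An edge outside $H$ either has a lighter parallel edge, or is heavier than $\Delta$ selected edges at each of its endpoints. In the second case, both endpoints are joined to $U_0$ by lighter edges. So Lemma~\ref{lem:transfer} applies to $H$ and $U_0$.

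We now use Lemma~\ref{lem:build} on $H$ and $U_0$ with $K=\kappa$. It needs global memory $O(n+(T/\Delta)\log\kappa)=O(T)$ and adds at most $36N\Delta/\kappa=O(N/\sqrt\kappa)$ roots.
\end{proof}

We conclude the section by putting the steps together.

\begin{proof}[Proof of Theorem~\ref{thm:msf}]
The algorithm works in phases. Each phase computes a threshold labeling of the current graph, outputs the separating edges, and passes the reduced graph to the next phase. We use Algorithm~\ref{alg:phase} while the surplus is less than $\kappa$, and Lemma~\ref{lem:dense} afterwards. When at most $n^{\delta/2}$ vertices remain, we keep the lightest edge between each pair of vertices and solve the instance on one machine. By Lemma~\ref{lem:reduce}(ii), the edges that were output form the \MSF.

For connectivity, every input vertex keeps a representative, initially itself. In each phase, a representative $v$ is replaced by $\lambda(v,\infty)$. If this vertex is not a root, then by (a)--(c) it is shared by exactly the vertices of one component, and it becomes their final label. Otherwise we continue in the reduced graph, which is correct by Lemma~\ref{lem:reduce}(i).

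It remains to count the phases. For $\sigma\ge\sigma_0$ we have $2^{\lfloor\sqrt\sigma\rfloor}\ge(\sigma+1)^2$. By Lemma~\ref{lem:phase}, two phases therefore raise the surplus from $\sigma$ to at least $\min\{2^\sigma,\kappa\}$. The initial surplus is at least $\log^{(\beta)}n$, so it reaches $\kappa$ within $2\beta$ phases. From then on, each phase divides the number of vertices by $n^{\Omega(\delta)}$, and $O(1/\delta)$ further phases suffice.

Each phase takes $O(1)$ rounds and global memory $O(T)$. Between phases we keep only the current graph, the edges output so far, and the representatives. A union bound over the phases completes the proof.
\end{proof}

\section{Connectivity in Forests}\label{sec:forest}

In this section we prove our second result.

\begin{theorem}[\textbf{Forest Connectivity Algorithm}]\label{thm:forest}
Let $\delta\in(0,1)$ be a constant, and let $r\ge0$ and $b\ge1$ be integers with $A_r(b)\ge n$. The connected components of an $n$-vertex forest can be computed with high probability in $O(r+1)$ rounds on an \AMPC{} with local memory $O(n^\delta)$ and global memory $O(bn)$.
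\end{theorem}

Replace every edge by two opposite arcs, and let each arc $(u,v)$ point to the arc that follows $(v,u)$ in a fixed cyclic order of the arcs leaving $v$. This gives one directed cycle, the Euler tour, for each tree with at least one edge \cite{TV85}. The pointers can be computed by sorting. It therefore suffices to take disjoint directed cycles with at most $2n$ nodes in total, and to \emph{label} each cycle, that is, to give all its nodes the name of one of them.

\subsection{Contraction of Cycles}

\begin{definition}[Jump]
The operation $\Jump(K)$ marks each node independently with probability $1/K$. Each marked node walks to the next marked node, possibly itself, and becomes the representative of itself and of the unmarked nodes that it passes. The marked nodes of a cycle form its \emph{contracted cycle}.
\end{definition}

On a cycle of length $\ell$, this operation reads and writes $O(\ell)$ words, \emph{independently of $K$}. The contracted cycle has expected length $\ell/K$, and a label for it can be copied back through the representatives. The cycle has no mark with probability at most $e^{-\ell/K}$. All of its nodes detect this event, because they then have no representative.

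\begin{lemma}\label{lem:long}
There is a bound $\Lambda=O(\log^2n)$ such that, with high probability, in $O(1)$ rounds and with global memory $O(n)$, we can label a set of cycles that includes every cycle longer than $\Lambda$.
\end{lemma}
\begin{proof}
Apply $\Jump(\lceil\log n\rceil)$. With high probability, any $\Lambda$ consecutive nodes contain a mark, and there are $O(n/\log n)$ marks in total. So the walks can be executed by Remark~\ref{rem:tasks}, and every cycle longer than $\Lambda$ is contracted. Pad the contracted cycles with isolated vertices to $\Theta(n/\log n)$ vertices, and apply Theorem~\ref{thm:msf} with $T=\Theta(n)$. Here $\beta=O(1)$.
\end{proof}

\subsection{Labeling Short Cycles}

We now treat each remaining cycle independently. Its \emph{cost} is the total number of words read and written for it over all rounds, not counting the copying of stored data from one table to the next.

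Algorithm~\ref{alg:short} has a depth $r$ and a budget $b$, where $1\le b\le\Lambda$. The budget pays for trying $b$ contraction factors at once. If a cycle is contracted by a factor $b_i$, then we can afford the budget $b_i$ in the recursive call. This is enough to handle all lengths up to the point at which the next factor is likely to apply.

\begin{algorithm}[ht]
\caption{$\Short(r,b)$: attempts to label a cycle of length at most $\Lambda$}\label{alg:short}
\begin{algorithmic}[1]
\If{$r=0$}
\State Each node draws a random priority from $\{1,\dots,n\}$, with ties broken by name.
\State Each node walks until it meets a smaller priority, returns to itself, or has made $4^b$ steps.
\State A node that returns to itself labels the cycle with its name.
\Else
\State Let $b_0=b$, and let $b_{i+1}=\min\{A_{r-1}(b_i),\Lambda\}$ for $0\le i<b$.
\State In parallel for $i=1,\dots,b$, apply $\Jump(b_i)$ to an independent copy of the cycle.
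\State Let $j$ be the largest index whose copy has a mark, or $j=0$ if there is none.
\State Call $\Short(r-1,b_j)$ on the $j$-th contracted cycle, or on the cycle itself if $j=0$.
\State If this call produces a label, copy it to all nodes.
\State If it does not, and $j<b$, each node walks around the cycle and takes the smallest name as its label.
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:short-correct}
$\Short(r,b)$ takes $O(r+1)$ rounds and labels either the whole cycle or none of its nodes. It always labels a cycle of length $\ell\le A_r(b)^2$.
\end{lemma}
\begin{proof}
There is one recursive call per cycle, with $O(1)$ rounds before and after it. All nodes of a cycle compute the same index $j$. This gives the first statement.

We prove the second by induction on $r$. For $r=0$, the node of smallest priority returns to itself if $\ell\le4^b=A_0(b)^2$. Let $r\ge1$. If $j<b$, then line~10 or line~11 labels the cycle. If $j=b$, the recursive call succeeds provided that $\ell\le A_{r-1}(b_b)^2$. This holds if $b_b=\Lambda$, because $\ell\le\Lambda$. If $b_b<\Lambda$, then no value $b_i$ was capped, and $A_{r-1}(b_b)=A_r(b)$.
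\end{proof}

\begin{lemma}\label{lem:short-cost}
On a cycle of length $\ell\le\Lambda$, the cost of $\Short(r,b)$ is $O(2^rb\ell)$ in expectation and $O((r+1)\Lambda^2)$ in the worst case.
\end{lemma}
\begin{proof}
Each level of the recursion costs $O(b\ell+\ell^2)=O(\Lambda^2)$, which gives the worst-case bound. We show that the expected cost is at most $c_rb\ell$, where $c_0=O(1)$ and $c_r\le2c_{r-1}+O(1)$.

For $r=0$, a node makes an $i$-th step only if it has the smallest priority among $i$ consecutive nodes. This has probability at most $1/i+i/n\le2/i$, since $i\le\Lambda$. Summing over $i\le\min\{4^b,\ell\}$ gives $O(b)$ expected steps per node.

Let $r\ge1$. Lines~7, 8, and 10 cost $O(b\ell)$. Let $\ell_i$ be the number of marks in copy $i$, so that $\E[\ell_i]=\ell/b_i$, and let $\ell_0=\ell$. The recursive call uses fresh randomness, so its expected cost is at most
\[
\E\bigl[c_{r-1}b_j\ell_j\bigr]\le c_{r-1}\Bigl(b\ell+\sum_{i=1}^{b}b_i\,\E[\ell_i]\Bigr)=2c_{r-1}b\ell .
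\]

It remains to bound the cost of line~11. Suppose that the walk in this line is performed with $j=i<b$. Then copy $i+1$ has no mark. Moreover, the recursive call failed, so Lemma~\ref{lem:short-correct} gives $\ell\ge\ell_i>A_{r-1}(b_i)^2\ge b_{i+1}^2$. For such $\ell$, the probability that copy $i+1$ has no mark is at most $e^{-\ell/b_{i+1}}\le e^{-\sqrt\ell}$. Summing over $i$, the expected cost of line~11 is $O(b\ell^2e^{-\sqrt\ell})=O(b\ell)$.
\end{proof}

\subsection{The Rest of the Algorithm}

We remove the factor $2^r$ in Lemma~\ref{lem:short-cost} by compressing the cycles before the recursion starts.

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Since $A_r(b)\ge A_r(1)$, we may assume that $r\le\alpha(n)$. Apply Lemma~\ref{lem:long}, so that all unlabeled cycles have length at most $\Lambda$. Replace $b$ by $\min\{b,\Lambda\}$. We then have $A_r(b)^2\ge\Lambda$.

Perform $3r$ steps of the following kind. A cycle of length one labels itself and is set aside. In every other cycle, each node tosses a fair coin. A node with tails whose predecessor has heads is spliced out, and the predecessor becomes its representative. No two adjacent nodes are removed, and each node is removed with probability $1/4$. So for a cycle of initial length $\ell$, these steps have expected cost $O(\ell)$, and they leave at most $(3/4)^{3r}\ell\le2^{-r}\ell$ nodes in expectation.

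Run $\Short(r,b)$ on every remaining cycle, and then undo the $3r$ steps in reverse order to distribute the labels. By Lemma~\ref{lem:short-correct}, every cycle is labeled, and the number of rounds is $O(r+1)$.

By Lemma~\ref{lem:short-cost}, a cycle of initial length $\ell$ has expected total cost $O(b\ell)$, and its cost is always at most polylogarithmic in $n$. Different cycles use independent random choices. By Hoeffding's inequality, the sum of all costs is $O(bn)$ with high probability. This also bounds the data that must be copied from one table to the next. Each walk has length at most $\Lambda$, so Remark~\ref{rem:tasks} implements every round within the local memory bound.

Taking $b=1$ and $r=\alpha(n)$ gives the bound for optimal global memory. Taking $r=1$ and $b=O(\log^* n)$ gives $O(1)$ rounds with global memory $O(n\log^* n)$.
\end{proof}

\end{document}
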